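\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathop{\mathrm{E}}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\OXS}{\mathrm{OXS}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\XOS}{\mathrm{XOS}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\pgraph}[1]{\paragraph{#1.}}

\begin{document}

\title{Asymptotically Tight Bounds for Valuation Compressions\\ in VCG-Based Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restricting the bids is a standard way to make the VCG mechanism tractable. For subadditive valuations over $m$ items, D\"utting, Henzinger, and Starnberger placed the resulting Price of Anarchy between $2$ and $4$ for additive bids, and between $2.4$ and $O(\log m)$ for more expressive bids. We determine its order of growth for each standard bid class from additive to XOS. For submodular and XOS bids it is $\Theta(\log m)$, already for pure Nash equilibria. For OXS and gross substitutes bids it is at most $20/3$, and it is exactly $3$ for pure Nash equilibria. For additive bids, that is, for simultaneous second-price auctions, we narrow the range to $[3,3.3]$. Apart from the bound for pure equilibria, the upper bounds hold for coarse correlated equilibria, learning outcomes, and Bayes-Nash equilibria.
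\end{abstract}

\section{Introduction}

A designer of combinatorial auctions has to decide how much the bidders may say. The Vickrey-Clarke-Groves (VCG) mechanism maximizes welfare when bidders report their valuations, but its outcome is hard to compute even for submodular reports. It can be computed in polynomial time if the reports are additive, OXS, or gross substitutes \cite{LLN}. Under such a restriction a bidder may be unable to tell the truth. The relevant measure is then the \emph{Price of Anarchy}, which compares the optimal welfare with the welfare of the worst equilibrium.

D\"utting, Henzinger, and Starnberger \cite{DHS} call these restrictions \emph{valuation compressions}. For fractionally subadditive (XOS) valuations they show that the Price of Anarchy is $2$ for every bid class between additive and XOS. For subadditive valuations they leave two gaps. With additive bids the Price of Anarchy of coarse correlated equilibria lies between $2$ and $4$. With non-additive bids it lies between $2.4$ and $O(\log m)$, where $m$ is the number of items.

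\pgraph{Our Contribution}
We close the second gap up to constant factors, and the answer depends on the bid class. For submodular and XOS bids we construct pure Nash equilibria that lose a factor of $\Omega(\log m)$, so the upper bound of \cite{DHS} has the right order. A single bidder with a coverage valuation causes this loss. It imposes a fixed charge on each of many other bidders, and its own value is counted only once. Many bidders are needed: with $n$ bidders we prove an upper bound of $O(\log n+\log\log m)$, and the Price of Anarchy is $\Theta(\log\min\{n,m\})$ whenever $n\ge\log m$.

For OXS and gross substitutes bids we replace $O(\log m)$ by the constant $20/3$. For pure Nash equilibria we show that the exact value is $3$. Within the hierarchy of \cite{LLN}, the welfare loss is thus bounded precisely for the bid classes for which VCG is tractable.

For additive bids we improve both ends of the first gap. We lower the bound of $4$ from \cite{FFGL,DHS} to $3.3$, and we give mixed Nash equilibria with two bidders whose loss tends to $3$. The upper bound comes from a deviation that multiplies sampled prices by a random factor, together with a way of truncating the bid that works for all factors at once.

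The logarithmic lower bound answers, for submodular bids, the question of \cite{DHS} whether non-additive bids can be strictly worse than additive bids for coarse correlated equilibria. For OXS bids we do not answer it. We also do not determine the exact constants in the ranges $[3,3.3]$ and $[3,20/3]$, or the order of growth for submodular and XOS bids when $n$ is much smaller than $\log m$.

\begin{table}[t]
\centering
\caption{\small Price of Anarchy for subadditive valuations. Bold entries are proved here.}
\smallskip
\begin{tabular}{lccc}
\hline
bids & pure Nash & coarse correlated & coarse correlated in \cite{DHS}\\
\hline
additive & $2$ & $[\mathbf{3},\mathbf{3.3}]$ & $[2,4]$\\
OXS, gross substitutes & $\mathbf{3}$ & $[\mathbf{3},\mathbf{20/3}]$ & $[2.4,O(\log m)]$\\
submodular, XOS & $\boldsymbol{\Theta(\log m)}$ & $\boldsymbol{\Theta(\log m)}$ & $[2.4,O(\log m)]$\\
\hline
\end{tabular}
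\end{table}

\pgraph{Related Work}
The Price of Anarchy of simultaneous second-price auctions was first studied in \cite{CKS}. For subadditive valuations, the bound of $2$ for pure equilibria is from \cite{BR}, and the bound of $4$ for Bayes-Nash equilibria is from \cite{FFGL}. The best earlier lower bounds we know of are slightly above $2$ and concern Bayes-Nash equilibria: one is in \cite{BR}, and \cite{FFGL} obtains $2.061$ under a weaker no-overbidding assumption. Restricted non-additive bids for XOS valuations were studied independently of \cite{DHS} in \cite{BLNP}.

We build on several ideas from this literature. Removing a cheap set of items to make a bid conservative goes back to \cite{BR}. Bidding a sample of the prices and arguing by symmetry is due to \cite{FFGL}. Our smoothness notion is a variant of those in \cite{ST,DHS}. Section~\ref{sec:xos} adapts the telescoping argument that \cite{DKL} developed for posted prices.

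\section{Preliminaries}

\pgraph{Combinatorial Auctions}
There are $n$ agents and a set $M$ of $m$ items. Agent $i$ has a valuation $v_i$ and submits a bid $b_i$. Both are monotone set functions that vanish on the empty set. We write $f(S\mid T)=f(S\cup T)-f(T)$, and we identify vectors with additive set functions.

The VCG mechanism picks a partition $X_1,\dots,X_n$ of $M$ that maximizes $\sum_i b_i(X_i)$. Let $b_{-i}(S)$ be the largest total bid that the agents other than $i$ can achieve by sharing $S$. The price of a bundle $S$ for agent $i$ is
\[
p_i(S,b_{-i})=b_{-i}(M)-b_{-i}(M\setminus S).
\]
Agent $i$ has utility $u_i=v_i(X_i)-p_i(X_i,b_{-i})$. Prices are monotone in $S$, and $X_i$ maximizes $b_i(S)-p_i(S,b_{-i})$. With additive bids, each item is sold in its own second-price auction. Ties may be broken arbitrarily, except in Theorem~\ref{thm:three}(b).

\pgraph{Valuation Compressions}
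We use the hierarchy
\[
\OS\subset\OXS\subset\GS\subset\SM\subset\XOS\subset\CF
\]
of \cite{LLN}. Its members are the additive functions, the ORs of unit-demand functions, the gross substitutes functions, the submodular functions, the maxima of additive functions, and the subadditive functions. Throughout, valuations are in $\CF$ and bids come from a class $B$ with $\OS\subseteq B\subseteq\XOS$.

For $f\in\XOS$ and any $S$ there is an additive $a\le f$ with $a(S)=f(S)$; we say that $a$ \emph{supports} $f$ at $S$. The classes $\GS$ and $\XOS$ are closed under OR \cite{LLN}. Hence $b_{-i}$ is always in $\XOS$, and it is submodular if $B\subseteq\GS$.

\pgraph{Solution Concepts}
As in \cite{DHS}, all bids, including deviations, must be \emph{conservative}: $b_i(S)\le v_i(S)$ for every $S$. A distribution over bid profiles is a \emph{coarse correlated equilibrium (CCE)} if no agent gains in expectation by switching to a fixed bid. It is a \emph{mixed Nash equilibrium (MNE)} if it is also a product distribution, and a \emph{pure Nash equilibrium (PNE)} if it is a point mass. A sequence of $T$ profiles has \emph{vanishing external regret} if no agent could have gained more than $o(T)$ in total with a fixed bid. Incomplete information is treated in Appendix~\ref{app:bayes}.

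\pgraph{Price of Anarchy}
Let $\SW(b)=\sum_i v_i(X_i)$, and let $\OPT$ be the largest welfare of any allocation. The \emph{Price of Anarchy (PoA)} is the supremum of $\OPT/\E[\SW(b)]$ over valuations and equilibria. Conservative bidding implies
\begin{equation}\label{eq:basic}
0\le p_i(X_i,b_{-i})\le b_i(X_i)\le v_i(X_i)
\qquad\text{and}\qquad
b_{-i}(M)\le\SW(b).
\end{equation}

\section{Smoothness Notion and Extension Results}

Each of our upper bounds reduces to a problem about one agent. Fix an agent $i$ and a distribution of the other bids with $\E[b_{-i}(M)]<\infty$. We abbreviate $v=v_i$ and $p(S)=p_i(S,b_{-i})$. Let $U$ be the supremum of the agent's expected utility over all conservative additive bids. A random conservative additive bid that is independent of $b_{-i}$ also earns at most $U$.

\begin{definition}
The class $B$ is \emph{$(\lambda,\mu,\nu)$-smooth on bundles} if, for every agent, subadditive valuation, distribution of the other bids, and bundle $Q\subseteq M$,
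\begin{equation}\label{eq:smooth}
U\ge\lambda\, v(Q)-\mu\E[p(Q)]-\frac{\nu}{n}\E[b_{-i}(M)].
\end{equation}
\end{definition}

\begin{theorem}\label{thm:ext}
Suppose that $B$ is $(\lambda,\mu,\nu)$-smooth on bundles, and let $\rho=(\max\{\mu,1\}+\mu+\nu)/\lambda$. Then the PoA with respect to CCE is at most $\rho$, and sequences with vanishing external regret have average welfare at least $\OPT/\rho-o(1)$. If \eqref{eq:smooth} is only known for deterministic $b_{-i}$, then the PoA with respect to PNE is at most $\rho$.
\end{theorem}

We need the following inequality from \cite{DHS}, and include a short proof.

\begin{lemma}\label{lem:prices}
For every conservative profile $b$ and every partition $Q_1,\dots,Q_n$ of $M$,
\[
\sum_i p_i(Q_i,b_{-i})\le\sum_i p_i(X_i,b_{-i})+\SW(b).
\]
\end{lemma}
\begin{proof}
Let $r$ be the additive function that agrees on each $X_k$ with a function supporting $b_k$ at $X_k$. Then
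\[
b_{-i}(M\setminus Q_i)\ge\sum_{k\ne i}r(X_k\setminus Q_i)\ge r(M\setminus X_i)-r(Q_i)=b_{-i}(M\setminus X_i)-r(Q_i).
\]
So $p_i(Q_i,b_{-i})\le p_i(X_i,b_{-i})+r(Q_i)$. Sum over $i$ and use $r(M)=\sum_k b_k(X_k)\le\SW(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $W$ and $R$ be the expected welfare and revenue of a CCE. The expected utilities sum to $W-R$, and each agent earns at least its value of $U$. Apply \eqref{eq:smooth} to the bundles of an optimal allocation. Lemma~\ref{lem:prices} and \eqref{eq:basic} give
\begin{equation}\label{eq:ext}
W-R\ge\lambda\,\OPT-\mu(R+W)-\nu W.
\end{equation}
Since $0\le R\le W$, it follows that $\OPT\le\rho W$. For a PNE this argument uses only deterministic $b_{-i}$. For a sequence with vanishing regret, the empirical distribution satisfies \eqref{eq:ext} up to an additive $o(1)$.
\end{proof}

\section{Upper Bounds for CCE and Minimization of External Regret for Additive Bids}

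The deviation in \cite{FFGL,DHS} bids an independent sample of the prices after removing a cheap set of items. Its analysis compares two symmetric experiments and loses a cheap set in each of them. We scale the sample up in one experiment and down in the other, by a random factor. A set that is only slightly too cheap is then rarely lost twice.

\begin{proposition}\label{prop:add}
The class $\OS$ is $(1/2,\,0.65,\,0)$-smooth on bundles. Hence its PoA with respect to CCE is at most $3.3$.
\end{proposition}

The proof rests on two lemmata. The first truncates all multiples of a vector at once, using the greedy set cover procedure.

\begin{lemma}\label{lem:trunc}
Let $v$ be subadditive and let $w_j>0$ for $j\in Q$. There are thresholds $s_j\ge0$ such that, for every $\xi>0$, the set $Z=\{j\in Q:s_j<\xi\}$ has two properties:
\begin{enumerate}
\item[(a)] $v(Z)\le\sum_{j\in Z}s_jw_j$.
\item[(b)] The additive bid that equals $\xi w_j$ on $Q\setminus Z$ and zero elsewhere is conservative.
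\end{enumerate}
\end{lemma}
\begin{proof}
While items of $Q$ remain, choose a nonempty set $S$ of remaining items that minimizes $v(S)/w(S)$. Give each of its items this ratio as a threshold, and remove $S$. The set $Z$ is a union of removed sets, so subadditivity gives (a).

For (b), take a nonempty $S\subseteq Q\setminus Z$, and consider the first step that removes an item $j$ of $S$. The set $S$ was a candidate in that step, so $v(S)\ge s_jw(S)\ge\xi w(S)$. Monotonicity extends the bound to all bundles.
\end{proof}

Our scaling factor $\xi$ is such that $\ln\xi$ has density $e^{-2|t|}$. Thus $\xi$ and $1/\xi$ have the same distribution, and
\[
G(s):=\Pr[\xi>s]=
\begin{cases}
1-s^2/2&\text{for }0\le s\le1,\\
1/(2s^2)&\text{for }s\ge1.
\end{cases}
\]
For an item with sampled price $x$, threshold $s$, and actual price $y$, define
\[
\ell(x,s,y)=s\,x\,G(s)+y\,\bigl(G(y/x)-G(s)\bigr)^+ .
\]
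The first term will account for truncation and the second for payment. The next lemma is a calculation, which we carry out in Appendix~\ref{app:calc}.

\begin{lemma}\label{lem:calc}
For all $x,y>0$ and $s,t\ge0$ we have $\ell(x,s,y)+\ell(y,t,x)\le0.65\,(x+y)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:add}]
Fix $\varepsilon>0$. Draw two independent profiles of the other bids. Let $w$ and $w'$ be their item prices on $Q$, each increased by $\varepsilon$, and let $s$ and $s'$ be the thresholds from Lemma~\ref{lem:trunc}. Draw $\xi$ independently, and consider two experiments.
\begin{enumerate}
\item The agent faces the second profile and bids $\xi w$ on $Q\setminus Z$, where $Z=\{j:s_j<\xi\}$.
\item The agent faces the first profile and bids $w'/\xi$ on $Q\setminus Z'$, where $Z'=\{j:s'_j<1/\xi\}$.
\end{enumerate}
In each experiment the bid is conservative and independent of the profile it faces. So each has expected utility at most $U$.

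Let $T$ and $T'$ be the bundles won. Every $j\in Q\setminus(Z\cup Z')$ satisfies $\xi w_j\ge w'_j$ or $w'_j/\xi\ge w_j$, and so strictly outbids the price in at least one experiment. Therefore
\begin{equation}\label{eq:cover}
v(Q)\le v(T)+v(T')+v(Z)+v(Z').
\end{equation}

Now condition on the two profiles. By Lemma~\ref{lem:trunc}(a), $\E[v(Z)]\le\sum_j s_jw_jG(s_j)$. In the first experiment the agent pays for an item $j$ only if $j\in Q$, $\xi\le s_j$, and $\xi w_j\ge w'_j-\varepsilon$. The payment is then $w'_j-\varepsilon$. The event $w'_j/w_j\le\xi\le s_j$ contributes at most $w'_j\,(G(w'_j/w_j)-G(s_j))^+$ to its expectation. Because the density of $\ln\xi$ is at most $1$, the event $w'_j-\varepsilon\le\xi w_j<w'_j$ contributes at most
\[
(w'_j-\varepsilon)\ln\frac{w'_j}{w'_j-\varepsilon}\le\varepsilon,
\]
and it contributes nothing if $w'_j=\varepsilon$. So $v(Z)$ and the payment together have expectation at most $\sum_{j\in Q}\ell(w_j,s_j,w'_j)+m\varepsilon$. The second experiment is symmetric. By \eqref{eq:cover} and Lemma~\ref{lem:calc},
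\[
2U\ge v(Q)-0.65\E[w(Q)+w'(Q)]-2m\varepsilon .
\]
As $\varepsilon\to0$ this becomes $U\ge v(Q)/2-0.65\E[p(Q)]$. Theorem~\ref{thm:ext} gives the bound $3.3$.
\end{proof}

\section{A Lower Bound for PNE with Submodular Bids}

We next show that a logarithmic loss is unavoidable once submodular bids are allowed.

\begin{theorem}\label{thm:log}
Suppose that $\SM\subseteq B\subseteq\XOS$. For every $k\ge2$ and $s=\binom{2k}{k}$, there is an instance with $24s+2$ agents and $24s^2+1$ items that has a PNE with $\OPT/\SW\ge(k+1)/7$. Hence the PoA with respect to PNE is $\Omega(\log\min\{n,m\})$.
\end{theorem}

Put $K=24s$ and $\pi=4/s\le2/3$. The items are a special item $z$ and $K$ blocks $O_1,\dots,O_K$. Each block is a copy of the family of all $k$-element subsets of $\{1,\dots,2k\}$, so it has $s$ items. There are three kinds of agents.
\begin{itemize}
\item For $i=1,\dots,K$, the value $v_i(S)$ of \emph{local agent} $i$ is the least size of a subset of $\{1,\dots,2k\}$ that meets every member of $S\cap O_i$. This set cover valuation is subadditive, and $v_i(O_i)=k+1$.
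\item The \emph{additive agent} values each block item at $\pi$, and values $z$ at $\pi_z=6-5\pi/2$.
\item The \emph{coverage agent} has value $c(S)=K$ if $z\in S$, and otherwise
\[
c(S)=K\Bigl(1-\prod_{i=1}^K\bigl(1-|S\cap O_i|/s\bigr)\Bigr).
\]
Choose one item uniformly and independently from each block. Then $c(S)$ is $K$ times the probability that $S$ contains $z$ or a chosen item, so $c$ is submodular.
\end{itemize}

Two lemmata describe what the local agents can bid and what the coverage agent receives.

\begin{lemma}\label{lem:two}
Every conservative XOS bid of a local agent is at most $2$ on every bundle.
\end{lemma}
\begin{proof}
By passing to a supporting function, it suffices to consider an additive $a\le v_i$. It vanishes outside $O_i$. For $e\in\{1,\dots,2k\}$ let $F_e$ be the set of items of $O_i$ that contain $e$. Then $a(F_e)\le v_i(F_e)=1$, and $k\,a(O_i)=\sum_e a(F_e)\le2k$.
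\end{proof}

\begin{lemma}\label{lem:block}
Let $y\ge0$ be additive with $y_j\ge\pi$ on all block items, and define $\mathrm{cost}(S)=K-c(S)+y(S)$. If $S$ contains $z$ or a whole block, then $\mathrm{cost}(S)=y(S)$. Otherwise $\mathrm{cost}(S)\ge6$.
\end{lemma}
\begin{proof}
In the first case $c(S)=K$. In the second case let $x_i=|S\cap O_i|/s\le1-1/s$. If $\sum_i x_i\ge3/2$, then $y(S)\ge6$. If not, we claim that $\prod_i(1-x_i)\ge1/(4s)$, which gives $K-c(S)\ge6$.

If some $x_i\ge3/4$, then its factor is at least $1/s$, and the other factors have product at least $1-\sum_{i'\ne i}x_{i'}\ge1/4$. If all $x_i\le3/4$, then $1-x_i\ge4^{-4x_i/3}$ by convexity, and the product is at least $1/16\ge1/(4s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The additive agent and the coverage agent bid truthfully, which is a dominant strategy. Local agent $i$ fixes two items of $O_i$ that are complementary subsets of $\{1,\dots,2k\}$. Call this pair $P_i$. The agent bids additively, $1$ on each item of $P_i$ and zero elsewhere. This is conservative because $v_i(P_i)=2$.

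\emph{The allocation.} Let $y_j$ be the highest additive bid on item $j$. If the coverage agent receives $S$, the largest total bid is $y(M)+K-\mathrm{cost}(S)$. Each block costs $4+2(1-\pi)=6-2\pi$, which exceeds $\pi_z$. By Lemma~\ref{lem:block}, the coverage agent receives exactly $\{z\}$. Local agent $i$ receives $P_i$, and the additive agent receives the rest. The welfare is at most $K+2K+4K=7K$, whereas $\OPT\ge K(k+1)$.

\emph{The prices.} Remove local agent $i$, and let $y$ now denote the highest remaining additive bids. Block $O_i$ costs $4\le\pi_z$, so $b_{-i}(M)=y(M)+K-4$. If we also remove a nonempty $T\subseteq O_i$, then block $O_i$ is no longer complete, and the cheapest set is again $\{z\}$. So $b_{-i}(M\setminus T)=y(M)-\pi|T|+K-\pi_z$, and
\[
p_i(T,b_{-i})=2+\pi\,(|T|-5/2)\qquad\text{for all nonempty }T\subseteq O_i .
\]

\emph{The incentives.} Local agent $i$ currently has utility $\pi/2$. Suppose that it deviates, and let $T$ be the part of $O_i$ that it wins. It pays at least $p_i(T,b_{-i})$, and by Lemma~\ref{lem:two} it pays at most $2$. Hence $|T|\le2$. Its utility is at most $0$ if $|T|=0$, at most $3\pi/2-1\le0$ if $|T|=1$, and at most $\pi/2$ if $|T|=2$. So the bids form a PNE.

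Finally, $s\le4^k$, and we may add worthless items and agents with value zero. This gives the asymptotic statement.
\end{proof}

\section{Upper Bounds for Gross Substitutes Bids}

In the preceding construction the aggregate bid $b_{-i}$ treats the items of a block as complements. This cannot happen with gross substitutes bids, because $b_{-i}$ is then submodular. Submodularity of $b_{-i}$ is all that we use in this section.

\begin{proposition}\label{prop:gs}
Suppose that $\OS\subseteq B\subseteq\GS$. Then $B$ is $(1/4,\,2/3,\,0)$-smooth on bundles. Hence its PoA with respect to CCE is at most $20/3$.
\end{proposition}

\begin{proposition}\label{prop:gspure}
Suppose that $\OS\subseteq B\subseteq\GS$. For deterministic $b_{-i}$, inequality \eqref{eq:smooth} holds with parameters $(1/2,\,1/2,\,0)$. Hence the PoA with respect to PNE is at most $3$.
\end{proposition}

The idea behind both proofs is to leave part of the target bundle to the other agents. Their marginal values for the rest then act as upper bounds on item prices.

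\begin{lemma}\label{lem:win}
Let $b_{-i}$ be submodular, and let agent $i$ place an additive bid $a$ that vanishes outside $H$. Then the agent wins every $j\in H$ with $a_j>b_{-i}(j\mid M\setminus H)$, and it pays at most $\min\{a(H),p(H)\}$.
\end{lemma}
\begin{proof}
The bundle $X_i$ maximizes $a(\cdot)-p(\cdot)$. As $p$ is monotone, $T=X_i\cap H$ is also a maximizer and has the same price. This price is at most $a(T)\le a(H)$ and at most $p(H)$. For $j\in H\setminus T$, optimality and submodularity give
\[
a_j\le p(T\cup\{j\})-p(T)=b_{-i}\bigl(j\mid M\setminus(T\cup\{j\})\bigr)\le b_{-i}(j\mid M\setminus H).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
Let $g$ be a monotone submodular function on $Q$ with $g(\emptyset)=0$. There is a random $H\subseteq Q$ that has the same distribution as $Q\setminus H$ and satisfies
\[
\E\Bigl[\sum_{j\in H}g(j\mid Q\setminus H)\Bigr]\le\frac23\,g(Q).
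\]
\end{lemma}
\begin{proof}
Let $R_\theta$ contain each item of $Q$ independently with probability $\theta$, and let $\varphi(\theta)=\E[g(R_\theta)]$. The derivative $\varphi'(\theta)=\sum_j\E[g(j\mid R_\theta\setminus\{j\})]$ is nonnegative and nonincreasing, and its integral over $[0,1]$ is $g(Q)$.

Draw $\theta$ uniformly from $[1/5,4/5]$ and put $H=Q\setminus R_\theta$. Then $H$ and $Q\setminus H$ have the same distribution. The expectation in the lemma equals $\frac53\int_{1/5}^{4/5}(1-\theta)\varphi'(\theta)\,d\theta$. Since $\varphi'$ is a nonnegative mixture of indicator functions of intervals $[0,t]$, it suffices to prove the bound $\frac23t$ for such an indicator. For $t\in[1/5,4/5]$,
\[
\frac23\,t-\frac53\int_{1/5}^t(1-\theta)\,d\theta=\frac56\Bigl(t-\frac35\Bigr)^2\ge0 .
\]
For smaller $t$ the integral is zero, and for larger $t$ it stays at its value at $4/5$.
\end{proof}

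\begin{proof}[Proof of Proposition~\ref{prop:gs}]
Let $g(S)=\E[b_{-i}(S\mid M\setminus Q)]$ for $S\subseteq Q$. This function is monotone and submodular, and $g(Q)=\E[p(Q)]$.

Fix $H\subseteq Q$ and $\varepsilon>0$. Draw two independent profiles of the other bids. Define $w_j=b_{-i}(j\mid M\setminus H)+\varepsilon$ for $j\in H$ from the first profile, and define $w'$ in the same way from the second. Lemma~\ref{lem:trunc} with $\xi=1$ gives sets $Z,Z'\subseteq H$ with $v(Z)\le w(Z)$ and $v(Z')\le w'(Z')$. The agent bids $w$ on $H\setminus Z$ against the second profile, and $w'$ on $H\setminus Z'$ against the first. Both bids are conservative.

By Lemma~\ref{lem:win}, every item of $H\setminus(Z\cup Z')$ is won in at least one experiment, and the payments are at most $w(H\setminus Z)$ and $w'(H\setminus Z')$. So the two utilities sum to at least $v(H)-w(H)-w'(H)$. Taking expectations and letting $\varepsilon\to0$ gives
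\[
U\ge\frac12\,v(H)-\sum_{j\in H}g(j\mid Q\setminus H).
\]
Now average over the set $H$ from Lemma~\ref{lem:split}. Subadditivity gives $\E[v(H)]\ge v(Q)/2$, so $U\ge v(Q)/4-\frac23g(Q)$.
\end{proof}

For pure equilibria we split the bundle optimally between two copies of the opponents, in the spirit of the equilibrium construction in \cite{CKS}.

\begin{proof}[Proof of Proposition~\ref{prop:gspure}]
Let $g(S)=b_{-i}(S\mid M\setminus Q)$, so that $p(T)=g(Q)-g(Q\setminus T)$ for $T\subseteq Q$. Let $Z$ be a maximal subset of $Q$ with $v(Z)\le g(Z)$. For every nonempty $S\subseteq Q\setminus Z$,
\begin{equation}\label{eq:strict}
v(S)\ge v(Z\cup S)-v(Z)>g(S\mid Z).
\end{equation}
Choose a partition $T_1,T_2$ of $Q\setminus Z$ that maximizes $g(Z\cup T_1)+g(Z\cup T_2)$. Moving one item from $T_1$ to $T_2$ does not increase this sum. So for every nonempty $S\subseteq T_1$,
\[
\sum_{j\in S}g(j\mid Z\cup T_2)\le\sum_{j\in S}g\bigl(j\mid (Z\cup T_1)\setminus\{j\}\bigr)\le g(S\mid Z)<v(S),
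\]
where we used submodularity and then \eqref{eq:strict}.

Hence, for small $\varepsilon>0$, it is conservative to bid $g(j\mid Z\cup T_2)+\varepsilon$ on each $j\in T_1$ and zero elsewhere. By Lemma~\ref{lem:win} this bid wins $T_1$ and pays at most $p(T_1)$. The same argument applies to $T_2$. Submodularity of $g$ gives $p(T_1)+p(T_2)\le g(Q)-g(Z)$. Therefore
\[
2U\ge v(T_1)+v(T_2)-g(Q)+g(Z)\ge v(Q)-v(Z)-g(Q)+g(Z)\ge v(Q)-p(Q).\qedhere
\]
\end{proof}

\section{Upper Bounds for CCE and Minimization of External Regret for XOS Bids}\label{sec:xos}

The instance of Theorem~\ref{thm:log} has many agents. We now show that this is necessary.

\begin{proposition}\label{prop:xos}
Suppose that $\OS\subseteq B\subseteq\XOS$, and let
\[
L=\min\bigl\{\lceil\log_2 2m\rceil,\ \lceil\log_2 2n\rceil+\lceil\log_2\log_2 2m\rceil\bigr\}.
\]
Then $B$ is $(1/(2L),\,2,\,1)$-smooth on bundles. Hence its PoA with respect to CCE is at most $10L$.
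\end{proposition}

Together with Theorem~\ref{thm:log}, this shows that the PoA for $\SM\subseteq B\subseteq\XOS$ is $\Theta(\log\min\{n,m\})$ whenever $n\ge\log m$.

Following \cite{DKL}, let $f(q)$ be the largest value of $\E[v(S)]$ over random sets $S\subseteq Q$ that contain each item with probability at most $q$.

\begin{lemma}\label{lem:scale}
For $0<q'\le q\le1$,
\[
U\ge f(q)-f(q')-\frac{q}{q'}\min\bigl\{\E[p(Q)],\ q\E[b_{-i}(M)]\bigr\}.
\]
\end{lemma}
\begin{proof}
Linear programming duality gives a number $\zeta$ and a vector $y\ge0$ such that $f(q')=\zeta+q'y(Q)$ and $v(D)\le\zeta+y(D)$ for all $D\subseteq Q$. Let $\kappa=q'/q$. Draw a random set $S$ that attains $f(q)$, independently of $b_{-i}$. Apply Lemma~\ref{lem:trunc} with $\xi=\kappa$ to the items of $S$ with $y_j>0$. This gives a set $Z\subseteq S$ with $v(Z)\le\kappa y(S)$ such that the bid $a$ equal to $\kappa y$ on $S\setminus Z$, and zero elsewhere, is conservative.

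Let $T$ be the bundle won with this bid, and let $D=S\setminus(Z\cup T)$. Since $T$ maximizes $a(\cdot)-p(\cdot)$, comparing it with $S\setminus Z$ gives $a(D)+p(T)\le p(S)$. Moreover, $v(D)\le\zeta+a(D)/\kappa$. As $\kappa\le1$,
\[
v(T)-p(T)\ge v(S)-v(Z)-v(D)-p(T)\ge v(S)-\kappa y(S)-\zeta-p(S)/\kappa .
\]
Taking expectations gives $U\ge f(q)-f(q')-\E[p(S)]/\kappa$.

Clearly $p(S)\le p(Q)$. If $r$ supports $b_{-i}$ at $M$, then also $p(S)\le r(S)$. By independence, $\E[r(S)]\le q\E[b_{-i}(M)]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:xos}]
Put $q_0=1$ and $q_{t+1}=\min\{q_t/2,\,nq_t^2\}$. In either case of the minimum, Lemma~\ref{lem:scale} gives
\[
U\ge f(q_t)-f(q_{t+1})-2\E[p(Q)]-\frac1n\E[b_{-i}(M)].
\]
Every step at least halves $q_t$. After $\lceil\log_2 2n\rceil$ steps we have $nq_t\le1/2$, and $nq_{t+1}\le(nq_t)^2$ always holds. Hence $q_L\le1/(2m)$. A random set with such marginals is empty with probability at least $1/2$, so $f(q_L)\le v(Q)/2$. Since $f(q_0)=v(Q)$, averaging over $t=0,\dots,L-1$ proves the claim.
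\end{proof}

\section{More Lower Bounds for PNE and MNE}

We finish with one family of valuations that gives both lower bounds of $3$. It develops the six-item example behind the bound of $2.4$ in \cite{DHS}. Part (a) matches Proposition~\ref{prop:gspure}.

\begin{theorem}\label{thm:three}
The following bounds hold already with two agents.
\begin{enumerate}
\item[(a)] If $\OXS\subseteq B\subseteq\XOS$, then the PoA with respect to PNE is at least $3$.
\item[(b)] If $B=\OS$ and ties on each item are broken by a fixed priority order, then the PoA with respect to MNE is at least $3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $s\ge16$, $\delta=1/\sqrt s$, and $\gamma=1/(1+3\delta)$. There are two blocks $O_1,O_2$ of $s$ items each. For a subset $S$ of a block, let $f(\emptyset)=h(\emptyset)=0$, and for nonempty $S$ let
\[
f(S)=\frac{|S|}{s}+
\begin{cases}
\gamma&\text{if }|S|<s,\\
2\gamma&\text{if }|S|=s,
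\end{cases}
\qquad\qquad
h(S)=\frac{|S|}{s}+\delta .
\]
Write $i'$ for the agent other than $i$, and set $v_i(S)=\max\{f(S\cap O_i),\,h(S\cap O_{i'})\}$. These valuations are subadditive and bounded by $3$, and $\OPT\ge2(2\gamma+1)$.

In both equilibria below, agent $i$ receives $O_{i'}$ for free and has utility $1+\delta$. So $\OPT/\SW\ge(2\gamma+1)/(1+\delta)$, which tends to $3$ as $s\to\infty$. For a deviation of agent $i$, let $T$ be the part of $O_i$ that it wins. The agent will always pay at least $|T|/s$. Hence its utility is at most $1+\delta$ unless $T=O_i$.

(a) Let $b_i(S)=h(S\cap O_{i'})$. This is the OR of an additive bid of $1/s$ per item and a unit-demand bid of $1/s+\delta$, so it is in $\OXS$. Suppose that a deviation wins a bundle containing $O_i$, and let $a$ support the deviating bid at this bundle. Moving one item $j\in O_i$ to agent $i'$ raises that agent's bid by $1/s+\delta$, and lowers the deviator's bid by at most $a_j$. Optimality of the allocation forces $a_j>\delta$ for all $j\in O_i$. Then $a(O_i)>\sqrt s>3$, so the deviation is not conservative.

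(b) Agent $i$ bids $1/s$ on every item of $O_{i'}$, plus $\delta$ on one uniformly random item of $O_{i'}$. Consider a conservative additive deviation $a$ that wins $O_i$ with positive probability. It beats the price $1/s$ on every item of $O_i$, so $|T|\ge s-1$ always holds. Since $\gamma\ge\delta+1/s$, the deviator's value is then $f(T)$. Its utility is thus at most $\gamma$ if $T\ne O_i$, and at most $2\gamma$ if $T=O_i$.

At most $3/\delta$ items have $a_j\ge\delta$, so $\Pr[T=O_i]\le3/(\delta s)=3\delta$. The expected utility is therefore at most $\gamma(1+3\delta)=1<1+\delta$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BLNP} M.~Babaioff, B.~Lucier, N.~Nisan, and R.~Paes Leme. On the efficiency of the Walrasian mechanism. In \emph{Proc.\ EC}, 2014. arXiv:1311.0924.

\bibitem{BR} K.~Bhawalkar and T.~Roughgarden. Welfare guarantees for combinatorial auctions with item bidding. In \emph{Proc.\ SODA}, 2011.

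\bibitem{CKS} G.~Christodoulou, A.~Kov\'acs, and M.~Schapira. Bayesian combinatorial auctions. In \emph{Proc.\ ICALP}, 2008.

\bibitem{DHS} P.~D\"utting, M.~Henzinger, and M.~Starnberger. Valuation compressions in VCG-based combinatorial auctions. arXiv:1310.3153, 2013. Journal version in \emph{ACM Transactions on Economics and Computation}, 6(2), 2018.

\bibitem{DKL} P.~D\"utting, T.~Kesselheim, and B.~Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. In \emph{Proc.\ FOCS}, 2020. arXiv:2004.09784.

\bibitem{FFGL} M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier. Simultaneous auctions are (almost) efficient. In \emph{Proc.\ STOC}, 2013. arXiv:1209.4703.

\bibitem{LLN} B.~Lehmann, D.~Lehmann, and N.~Nisan. Combinatorial auctions with decreasing marginal utilities. \emph{Games and Economic Behavior}, 55(2), 2006.

\bibitem{ST} V.~Syrgkanis and \'E.~Tardos. Composable and efficient mechanisms. In \emph{Proc.\ STOC}, 2013.

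\end{thebibliography}

\appendix

\section{Results for Incomplete Information}\label{app:bayes}

Let the valuations be drawn independently across agents, with finite expected values. In a \emph{mixed Bayes-Nash equilibrium}, each agent maps its valuation to a random conservative bid that maximizes its expected utility. The PoA compares the expected optimal welfare with the expected equilibrium welfare. The following extension uses the resampling argument of \cite{FFGL}.

\begin{theorem}
If $B$ is $(\lambda,\mu,\nu)$-smooth on bundles, then the PoA with respect to mixed Bayes-Nash equilibria is at most $(\max\{\mu,1\}+\mu+\nu)/\lambda$.
\end{theorem}
\begin{proof}
Let $O_1(v),\dots,O_n(v)$ be an optimal allocation for the profile $v$, and let $\tilde v$ be an independent copy of $v$. The equilibrium distribution of $b_{-i}$ does not depend on $v_i$. Apply \eqref{eq:smooth} with $Q=O_i(v_i,\tilde v_{-i})$. The profile $(v_i,\tilde v_{-i})$ is distributed as $v$ and is independent of $b_{-i}$. Hence
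\[
\E[u_i]\ge\lambda\E[v_i(O_i(v))]-\mu\E[p_i(O_i(\tilde v),b_{-i})]-\frac\nu n\E[b_{-i}(M)].
\]
Sum over $i$, and apply Lemma~\ref{lem:prices} to the partition $O_1(\tilde v),\dots,O_n(\tilde v)$. This gives \eqref{eq:ext} with $\E[\OPT]$ in place of $\OPT$, and the bound follows as before.
\end{proof}

\section{Proof of Lemma~\ref{lem:calc}}\label{app:calc}

By symmetry and scaling we may assume that $x=1$ and $y=r\ge1$. Let $A=0.545$. We use two facts, valid for all $s\ge0$ and $d>0$:
\[
sG(s)\le(2/3)^{3/2}<A,
\qquad\qquad
(s-d)\,G(s)\le\frac1{8d}.
\]
The first follows by maximizing $s-s^3/2$ on $[0,1]$. The second follows from the bound $G(s)\le1/(2s^2)$, which holds for all $s>0$.

If $s\le r$, then $\ell(1,s,r)=sG(s)\le A$. If $s>r$, then $\ell(1,s,r)=(s-r)G(s)+rG(r)\le5/(8r)$. Thus
\[
\ell(1,s,r)\le\max\{A,\ 5/(8r)\}.
\]
If $t\le1/r$, then $\ell(r,t,1)=rtG(t)\le Ar$, and the sum of the two terms is at most $5/8+Ar\le0.65(1+r)$. So assume that $t>1/r$. Then
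\[
\ell(r,t,1)=(rt-1)G(t)+1-\frac1{2r^2},
\qquad\text{with}\qquad
(rt-1)G(t)\le\frac{r^2}8 .
\]

\emph{Case 1: $r\le2$ and $5/(8r)>A$.} Here $r<1.2$. The sum is at most
\[
1+\frac{r^2}{8}+\frac{5r-4}{8r^2}\le1+\frac{r^2+5r-4}{8}.
\]
This is at most $0.65(1+r)$ because $r^2-0.2r-1.2=(r-1.2)(r+1)\le0$.

\emph{Case 2: $r\le2$ and $5/(8r)\le A$.} We need $A+r^2/8+1-1/(2r^2)\le0.65(1+r)$. Multiplying by $r^2$, this says that $P(r)=0.5-0.895r^2+0.65r^3-r^4/8$ is nonnegative. With $d=r-3/2\in[-1/2,1/2]$,
\[
P(r)=0.0471875+0.015\,d+d^2\bigl(0.3425-0.1\,d-d^2/8\bigr)>0 .
\]

\emph{Case 3: $r>2$.} Here $5/(8r)<A$, and
\[
(rt-1)G(t)=(2t-1)G(t)+(r-2)\,tG(t)\le\frac12+(r-2)A .
\]
So the sum is at most $0.545r+0.955-1/(2r^2)$. It remains to check that $0.105r+1/(2r^2)\ge0.305$. By the inequality of arithmetic and geometric means, the left-hand side is at least $3\,(0.0525^2/2)^{1/3}>0.33$. \qed

\end{document}
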